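# Sharp Riesz–Fejér inequalities for harmonic functions: all dimensions, convex domains and convex curves

Claude

*Autonomous unpublished manuscript*

## 1. Known and new results

Throughout, $1<p<\infty$, $a=1/p$, $b=1-a$ and $q=1/b$. Length and surface measures are not normalized. The harmonic Hardy space $h^p$ of a ball consists of the Poisson integrals $Pf$ with $f\in L^p$. Put
$$K_p=\tfrac12\sec^p\frac{\pi}{2p},\qquad A_p=\begin{cases}K_p,&p\le2,\\ 1,&p\ge2.\end{cases}$$

### Previous results

Kayumov, Ponnusamy and Sairam Kaliraj [KPS] proved
$$\int_{-1}^1|u|^p\,dx\le A_p\int_{\mathbb T}|u|^p\,ds,\qquad u\in h^p(\mathbb D),$$
and showed that this is sharp for $p\le2$. Melentijević and Božin [MB] proved their conjecture that the sharp constant is $K_p$ for every $p$.

Higher-dimensional versions go back to du Plessis [P], whose paper I could not consult. Chen and Hamada [CH] treated pluriharmonic functions. The sharp higher-dimensional results for harmonic functions that I know concern a weighted integral over a one-dimensional diameter. Ahmed and Khalfallah [AK] found that constant for hyperbolic harmonic functions. Li, Luo and Xu [LLX] found it for a class that includes ordinary harmonic functions when $p<2(n-1)/(n-2)$.

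For convex curves, let $G_p$ be the least constant such that
$$\int_\Gamma|u|^p\,ds\le G_p\int_{\mathbb T}|u|^p\,ds$$
for all $u\in h^p(\mathbb D)$ and all closed convex curves $\Gamma\subset\mathbb D$. For analytic functions the sharp constant is $2$ for every positive exponent (Gabriel [G]). For harmonic functions the best known bound is $G_p\le4A_p$, due to Das [D].

### New results

Let $B$ be the unit ball of $\mathbb R^n$. For $0<\alpha<\pi$ let $D_\alpha=B\cap\{x_n=\cos\alpha\}$, and let $M_{n,p}(\alpha)$ be the least constant in
$$\int_{D_\alpha}|u|^p\,dS\le M_{n,p}(\alpha)\int_{\partial B}|u|^p\,dS,\qquad u\in h^p(B).$$
Define
$$C_p(\alpha)=\frac{\left(\sin^q\frac{\alpha}{p}+\sin^q\frac{\pi-\alpha}{p}\right)^{p-1}}{\sin^p\frac\pi p}.$$
Note that $C_p(\pi/2)=K_p$.

**Theorem 1.** *Let $n\ge2$.*

*(a) For every $p$, $M_{n,p}(\pi/2)=K_p$.*

*(b) For every $\alpha$, $M_{n,p}(\alpha)\ge C_p(\alpha)$, with equality if $1<p\le4$.*

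*(c) For every $p$, $\sup_\alpha M_{n,p}(\alpha)=A_p$.*

The theorem of [MB] is the case $n=2$ of (a). Thus the sharp Riesz–Fejér constant does not depend on the dimension. By (c), the inequality of [KPS] holds for every hyperplane in every dimension, and in that generality $A_p$ is optimal for all $p$.

In the plane, the disk can be replaced by any convex domain with an axis of symmetry.

**Theorem 2.** *Let $\Omega\subset\mathbb C$ be a bounded convex domain symmetric about $\mathbb R$. If $u$ is harmonic in $\Omega$ and continuous on $\overline\Omega$, then*
$$\int_{\Omega\cap\mathbb R}|u|^p\,dx\le K_p\int_{\partial\Omega}|u|^p\,ds .$$

The third theorem improves Das's bound for every $p$, and gives the sharp constant for $p\ge5$.

**Theorem 3.**

*(a) $2A_p\le G_p\le3A_p$ for every $p$.*

*(b) $G_p=2$ for $p\ge5$.*

*(c) $G_2>2$.*

I do not determine $M_{n,p}(\alpha)$ for $p>4$ and $\alpha\ne\pi/2$, nor $G_p$ for $p<5$.

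### Two standard reductions

Since $|Pf|\le P|f|$, dilation and Fatou's lemma reduce the upper bounds in Theorems 1 and 3 to functions that are positive and harmonic near the closed ball.

Jensen's inequality gives $|Pf|^p\le(P|f|^{p/r})^r$ for $p\ge r>1$. Hence $M_{n,p}(\alpha)$ and $G_p$ are nonincreasing in $p$.

## 2. Proof of Theorem 2

As in [MB], we use a Schur test. Approximate $\Omega$ from inside by symmetric convex polygons. The arclength measures of their boundaries converge weakly to that of $\partial\Omega$, so we may assume that $\Omega$ is a polygon.

Let $\varphi:\mathbb D\to\Omega$ be conformal, with $\varphi(0)\in\mathbb R$ and $\varphi'(0)>0$. Pairing conjugate factors in the Schwarz–Christoffel formula gives
$$\varphi'(z)=\varphi'(0)\prod_j(1-2t_jz+z^2)^{-\mu_j},\qquad -1\le t_j\le1,\quad \mu_j>0,\quad\sum\mu_j=1 .$$
On the strip $|\operatorname{Im}w|<\pi/2$, the map $\Psi(w)=\varphi(\tanh\frac w2)$ therefore satisfies
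$$\Psi'(w)=\frac{\varphi'(0)}2\prod_j\Big(\frac{1-t_j}2e^w+\frac{1+t_j}2e^{-w}\Big)^{-\mu_j}.$$
Each bracket has positive real part, so $|\arg\Psi'|\le\pi/2$. By the triangle inequality,
$$m_0(\tau):=\Psi'(\tau)\le m_1(\tau):=|\Psi'(\tau\pm i\pi/2)|\qquad(\tau\in\mathbb R).$$

Let $T$ be convolution with $1/(\pi\cosh\tau)$. Then $Tf$ is the restriction to $\mathbb R$ of the Poisson integral in the strip with data $f$ on both sides. Put $\kappa=\sec(a\pi/2)$. The harmonic functions $\operatorname{Re}(\Psi')^{\pm a}\ge\kappa^{-1}|\Psi'|^{\pm a}$ are positive, so they dominate the Poisson integrals of their boundary values. Hence
$$T(m_1^{-a})\le\kappa m_0^{-a},\qquad T(m_0^a)\le T(m_1^a)\le\kappa m_0^a\le\kappa m_1^a .$$
By Hölder's inequality,
$$|Tf|^p\le T(|f|^pm_1^b)\,\big(T(m_1^{-a})\big)^{p-1}\le\kappa^{p-1}m_0^{-b}\,T(|f|^pm_1^b).$$
Since $T$ is symmetric,
$$\int|Tf|^pm_0\le\kappa^{p-1}\int|f|^pm_1^b\,T(m_0^a)\le\kappa^p\int|f|^pm_1 .$$
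Take $f=\frac12(f_++f_-)$, where $f_\pm(\tau)=u(\Psi(\tau\pm i\pi/2))$. Then $Tf=u\circ\Psi$ on $\mathbb R$, and $|f|^p\le\frac12(|f_+|^p+|f_-|^p)$. The theorem follows. ∎

## 3. Proof of Theorem 1

### 3.1. Toroidal coordinates

Put
$$\beta=\pi-\alpha,\qquad \nu=\frac{n-2}2,\qquad\gamma=\nu p-(n-1)=\nu(p-2)-1 .$$
The inequality is invariant under similarities. We move the ball so that the section becomes the unit ball $D$ of $\{x_n=0\}$.

Let $\mathbb H$ be hyperbolic $(n-1)$-space, with volume $\mu$ and polar coordinates $\tau\ge0$, $\omega\in S^{n-2}$. For $n=2$ this is $\mathbb R$. Set
$$x=\lambda\,(\omega\sinh\tau,\ \sin\sigma),\qquad\lambda=\frac1{\cosh\tau+\cos\sigma}.$$
Writing $x=(x',x_n)$, this says $|x'|+ix_n=\tanh\frac{\tau+i\sigma}2$.

These coordinates identify the ball with $\mathbb H\times(-\beta,\alpha)$. The section $D$ is $\{\sigma=0\}$, and the two boundary caps are $\{\sigma=\alpha\}$ and $\{\sigma=-\beta\}$. The Euclidean metric is $\lambda^2$ times the product metric. All differential operators in this section refer to the product metric.

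The product has scalar curvature $-(n-1)(n-2)$. By covariance of the conformal Laplacian, $u$ is harmonic exactly when $U=\lambda^\nu u$ satisfies
$$LU=0,\qquad L=\Delta_{\mathbb H}+\partial_\sigma^2+\nu^2 .$$
On each level set of $\sigma$, for $u>0$,
$$u^p\,dS=U^p(\cosh\tau+\cos\sigma)^\gamma\,d\mu.\tag{1}$$

### 3.2. Two lemmas

The first lemma is a Picone-type identity. With $X=0$ it is a differential form of the Schur test. The field $X$ will handle the range $\gamma>0$, that is, $p>2(n-1)/(n-2)$.

**Lemma 4.** *Let $U,h,V$ be smooth and positive with $LU=0$, and let $X$ be a smooth vector field. Put $\Phi=U^ph^{1-p}$ and*
$$J=V\nabla\Phi-\Phi\nabla V+2bV\Phi X,$$
$$R=\frac{LV}V+(p-1)\frac{Lh}h+b\big(|X|^2-2\operatorname{div}X-2X\cdot\nabla\log(Vh)\big).$$
*If $R\le0$, then $\operatorname{div}J\ge0$.*

*Proof.* Let $Q=p\nabla\log(U/h)$. Since $LU=0$,
$$L\Phi=\Phi\big(b|Q|^2-(p-1)Lh/h\big).$$
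Also $\operatorname{div}(V\nabla\Phi-\Phi\nabla V)=VL\Phi-\Phi LV$, and
$$\operatorname{div}(V\Phi X)=V\Phi\big(\operatorname{div}X+X\cdot\nabla\log(Vh)+X\cdot Q\big).$$
Hence $\operatorname{div}J=V\Phi\,(b|Q+X|^2-R)$. ∎

**Lemma 5.** *Let $g(\theta)=\sin^{q-1}(a\theta)\cos(a\theta)$ and $\alpha\ge\pi/2$. Then $g(\alpha)\ge g(\beta)$ if $p\ge2$, and $g(\alpha)\le g(\beta)$ if $p\le2$.*

*Proof.* If $a\alpha\ge\pi/2$, then $p<2$ and $g(\alpha)\le0<g(\beta)$. Otherwise put $m=a\pi/2$ and $t=\tan(a\alpha-m)/\tan m\in[0,1)$. The addition formulas give
$$\tfrac12\log\frac{g(\alpha)}{g(\beta)}=\frac ab\operatorname{artanh}t-\operatorname{artanh}(t\tan^2m).$$
If $p\ge2$, then $\tan m\le2a$, so $\tan^2m\le4a^2\le a/b\le1$. If $p\le2$, then $\cot m=\tan(b\pi/2)\le2b$, so $\tan^2m\ge a/b\ge1$. In both cases the claim follows from the convexity of $\operatorname{artanh}$ on $[0,1)$. ∎

### 3.3. Reduction to a pointwise inequality

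Write $C=C_p(\alpha)$ and $N=\sin^q(a\alpha)+\sin^q(a\beta)$. Define
$$\eta(\sigma)=\frac{\sin^{q-1}(a\beta)\sin a(\beta+\sigma)+\sin^{q-1}(a\alpha)\sin a(\alpha-\sigma)}N,$$
$$\zeta(\sigma)=\frac1{a\sin a\pi}\begin{cases}\sin(a\beta)\sin a(\alpha-\sigma),&0\le\sigma\le\alpha,\\ \sin(a\alpha)\sin a(\beta+\sigma),&-\beta\le\sigma\le0.\end{cases}$$
Both solve $\phi''=-a^2\phi$ for $\sigma\ne0$. The function $\eta$ is positive on $[-\beta,\alpha]$. The function $\zeta$ is continuous, positive inside the interval, and zero at its ends. Substitution gives
$$\eta(0)=1,\qquad\zeta'(0-)-\zeta'(0+)=1,\qquad|\zeta'|\,\eta^{1-p}=C\ \text{ at }\sigma=\alpha,-\beta,\tag{2}$$
$$\eta(\alpha)^p+\eta(-\beta)^p=1/C.\tag{3}$$

Let $\chi(\sigma)=1$ if $\gamma\le0$, and $\chi(\sigma)=\cos\sigma$ if $\gamma>0$. Choose
$$\Lambda=\cosh\tau+\chi,\qquad h=\Lambda^{a-\nu}\eta,\qquad V=\Lambda^{-a-\nu}\zeta,\qquad X=-\frac{\gamma}{p-1}\frac{\chi'}\Lambda\,\partial_\sigma .$$

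**Claim.** *If $R\le0$ for $\sigma\neq0$, then $M_{n,p}(\alpha)\le C$.*

Let $u$ be positive and harmonic near the closed ball. Apply the divergence theorem to $J$ on $\{\tau<t,\ 0<\sigma<\alpha\}$ and on $\{\tau<t,\ -\beta<\sigma<0\}$. We have $V\Phi=U^p\Lambda^\gamma\zeta\eta^{1-p}$. Using (2), the outward flux densities are as follows.

- On $\sigma=\alpha$ and on $\sigma=-\beta$, the density is $CU^p\Lambda^\gamma$.
- On $\sigma=0$, the two densities add up to $-U^p\Lambda^\gamma$, because only $\zeta'$ jumps.
- On $\tau=t$, the density is $V\Phi\,\partial_\tau\log(\Phi/V)=O(e^{-(n-1)t})$. This surface has area $O(e^{(n-2)t})$, so its flux tends to zero.

Letting $t\to\infty$, Lemma 4 gives
$$\int_{\sigma=0}U^p\Lambda^\gamma\, d\mu\le C\int_{\sigma\in\{\alpha,-\beta\}}U^p\Lambda^\gamma\, d\mu .$$
For either sign of $\gamma$ we have $\Lambda^\gamma\le(\cosh\tau+\cos\sigma)^\gamma$, with equality at $\sigma=0$. The claim now follows from (1).

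### 3.4. The upper bounds in (a) and (b)

Theorem 2 gives the upper bound in (a) for $n=2$. If $n\ge3$ and $p>4$, then $\gamma>0$. So it suffices to prove $R\le0$ in the two cases below.

Since $\chi^2+\chi'^2=1$,
$$\Delta\Lambda=(2\nu+1)(\Lambda-\chi)+\chi'',\qquad|\nabla\Lambda|^2=\Lambda(\Lambda-2\chi).$$
Consequently, if $j=\pm a-\nu$ and $\phi''=-a^2\phi$, then
$$\frac{L(\Lambda^j\phi)}{\Lambda^j\phi}=\frac j\Lambda\Big(\chi''+(1\mp2a)\chi+2\chi'\frac{\phi'}\phi\Big).\tag{4}$$

**Case 1: $\gamma\le0$ and $p\le4$.** Here $\chi=1$ and $X=0$. By (4),
$$\begin{aligned}\Lambda R&=-(a+\nu)(1+2a)+(p-1)(a-\nu)(1-2a)\\&=-a(4-p)-\nu\Big(p+\frac4p-2\Big)\le0 .\end{aligned}$$

**Case 2: $\gamma>0$, and either $\alpha=\pi/2$ or $p\le4$.** Here $p>2$. Put $Z=\zeta'/\zeta$, $E=\eta'/\eta$ and $c=\gamma/(p-1)$. Then $0<c<\nu$ and $bc=a\gamma$. From (4) and the identity $(p-1)(\nu-a)=\gamma+\nu+a$,
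$$\frac{LV}V+(p-1)\frac{Lh}h=\frac2\Lambda\Big(a\gamma\cos\sigma+\big[(\nu+a)(Z+E)+\gamma E\big]\sin\sigma\Big).$$
Since $X=c\Lambda^{-1}\sin\sigma\,\partial_\sigma$ and $Vh=\Lambda^{-2\nu}\zeta\eta$, the rest of $R$ equals
$$-\frac{2a\gamma}\Lambda\big(\cos\sigma+(Z+E)\sin\sigma\big)-a\gamma(2+4\nu-c)\frac{\sin^2\sigma}{\Lambda^2}.$$
The cosine terms cancel, and $\nu+a-a\gamma=an$. Hence
$$R=\frac{2an\sin\sigma}\Lambda\,(Z+kE)-a\gamma(2+4\nu-c)\frac{\sin^2\sigma}{\Lambda^2},\qquad k=1+\frac{p\gamma}n .$$

It remains to show $(Z+kE)\sin\sigma\le0$. The reflection $\sigma\mapsto-\sigma$ exchanges $\alpha$ and $\beta$, so we may take $\sigma>0$. Both $Z$ and $E$ solve $y'=-a^2-y^2$, so they decrease. It therefore suffices to check $Z(0+)+kE(0)\le0$, where
$$Z(0+)=-a\cot(a\alpha)<0,\qquad E(0)=a\,\frac{g(\beta)-g(\alpha)}N .$$

If $\alpha\ge\pi/2$, then $E(0)\le0$ by Lemma 5, and we are done.

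If $\alpha<\pi/2$, then $p\le4$ by assumption, so $k\le1+p(p-2)/2\le2p$. Put $t=(\sin a\alpha/\sin a\beta)^{q-1}\in(0,1)$. Using $\cos a\beta\le\cos a\alpha$ and $N\ge\sin^q(a\beta)$, we get
$$\frac{E(0)}{|Z(0+)|}\le(1-t)t^{p-1}\le\frac1p\Big(1-\frac1p\Big)^{p-1}\le\frac1{2p}\le\frac1k .$$
This completes Case 2.

### 3.5. The lower bound

Let $p$ and $\alpha$ be arbitrary. For $0<s\le a$, let $\phi_s(\tau)$ be the mean of $(\cosh\tau-\omega_1\sinh\tau)^{s-\nu}$ over $\omega\in S^{n-2}$. This is the standard spherical function on $\mathbb H$, and $(\Delta_{\mathbb H}+\nu^2)\phi_s=s^2\phi_s$. We have
$$\frac{1-\omega_1}2\le e^{-\tau}(\cosh\tau-\omega_1\sinh\tau)\le1,$$
and $(1-\omega_1)^{s-\nu}$ has a finite positive mean. Hence $\phi_s\asymp e^{(s-\nu)\tau}$ for each $s$.

The function
$$u_s=\lambda^{-\nu}\phi_s(\tau)\,\eta(ps\sigma)$$
is positive and harmonic. It is comparable to $e^{s\tau}$, and hence to $\operatorname{dist}(x,\partial D)^{-s}$, where $\partial D$ is the rim of $D$. So $u_s\in h^p$ for $s<a$.

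By (1), the integral of $u_s^p$ over a level set of $\sigma$ is $\eta(ps\sigma)^pI_s(\sigma)$, where
$$I_s(\sigma)=\int_{\mathbb H}\phi_s^p\,(\cosh\tau+\cos\sigma)^\gamma\,d\mu .$$
For large $\tau$ the radial integrand is comparable to $e^{(ps-1)\tau}$. Thus $I_a=\infty$, and Fatou's lemma gives $I_s(\sigma)\to\infty$ as $s\uparrow a$.

The contribution of any bounded part of $\mathbb H$ stays bounded. The ratio of the weights for two values of $\sigma$ tends to $1$ as $\tau\to\infty$. Therefore $I_s(\sigma)/I_s(0)\to1$, and (3) gives
$$M_{n,p}(\alpha)\ge\frac{\eta(0)^p}{\eta(\alpha)^p+\eta(-\beta)^p}=C_p(\alpha).$$
This proves (a) and (b).

### 3.6. Part (c)

The function $N$ is symmetric about $\alpha=\pi/2$, and $dN/d\alpha=qa\,(g(\alpha)-g(\beta))$. For $p\le2$, Lemma 5 and (b) give $\sup_\alpha M_{n,p}(\alpha)=C_p(\pi/2)=A_p$.

For $p\ge2$ we have $C_p(\alpha)\le M_{n,p}(\alpha)\le M_{n,2}(\alpha)=1$, and $C_p(\alpha)\to1$ as $\alpha\to0$. ∎

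## 4. Proof of Theorem 3

### 4.1. Part (a)

Thin convex curves around a segment count it twice in the limit. So Theorem 1(c) gives $G_p\ge2A_p$.

For the upper bound we may assume $p\le2$, by monotonicity. By approximation we may take $\Gamma$ smooth with positive curvature. Let $u>0$ be harmonic near $\overline{\mathbb D}$, let $F=u+iv$ be analytic with $v(0)=0$, and put $H=F^p$. Concavity of $\log\cos$ gives $\cos^p\vartheta\le\cos^2(p\vartheta/2)$ for $|\vartheta|<\pi/2$. Hence
$$u^p\le\tfrac12(|H|+\operatorname{Re}H).$$
Gabriel's theorem gives $\int_\Gamma|H|\,ds\le2\int_{\mathbb T}|H|\,ds$.

The real part satisfies a better bound. Let $W'=H$, and let $w_\theta\in\Gamma$ be the point with outer normal $e^{i\theta}$. Since $dw=ie^{i\theta}ds$, integration by parts and the maximum principle give
$$\operatorname{Re}\int_\Gamma H\,ds=\int_0^{2\pi}\operatorname{Re}\big(e^{-i\theta}W(w_\theta)\big)\,d\theta\le\int_0^{2\pi}\max_{\mathbb T}\operatorname{Re}(e^{-i\theta}W)\,d\theta .$$
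By Cauchy's perimeter formula, the right side is the perimeter of the convex hull of the closed curve $W(\mathbb T)$. This is at most the length $\int_{\mathbb T}|H|\,ds$ of that curve. Therefore
$$\int_\Gamma u^p\,ds\le\frac32\int_{\mathbb T}|F|^p\,ds.$$

The inequality of Essén and Verbitsky [E, V] states that $\|F\|_p\le\sec(\pi/2p)\,\|u\|_p$ when $1<p\le2$ and $v(0)=0$. It gives $G_p\le3A_p$.

### 4.2. Part (b)

By (a) and monotonicity, it suffices to show $G_5\le2$. We compare the Poisson kernel with the angle under which $\Gamma$ is seen. For analytic functions this idea goes back to Carlson; see [Gr]. Here the near and far sides of $\Gamma$ receive different weights.

Let $\omega(t)\in(0,\pi)$ be the angle subtended by $\Gamma$ at $t\in\mathbb T$. For almost every $w\in\Gamma$ there is an outer unit normal $\mathbf n_w$. Put $d=\mathbf n_w\cdot(w-t)$ and $d_\pm=\max(\pm d,0)$. By convexity,
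$$\int_\Gamma\frac{d_+}{|w-t|^2}\,ds(w)=\int_\Gamma\frac{d_-}{|w-t|^2}\,ds(w)=\omega(t).$$
So the kernel
$$k(w,t)=\frac{d_++(2\pi/\omega(t)-1)\,d_-}{\pi|w-t|^2}$$
satisfies $\int_\Gamma k(w,t)\,ds(w)=2$.

With $P(w,t)=\frac{1-|w|^2}{2\pi|w-t|^2}$, Hölder's inequality gives
$$|u(w)|^5\le\Big(\int_{\mathbb T}k\,|u|^5\,ds\Big)\Big(\int_{\mathbb T}P\,(k/P)^{-1/4}\,ds\Big)^4 .$$
By Fubini's theorem, it is enough to show that the last integral is at most $1$.

Fix $w$. The tangent at $w$ cuts $\mathbb T$ into arcs $T_+=\{d>0\}$ and $T_-=\{d<0\}$. Let their lengths be $2\pi x$ and $2\pi y$, so that $x+y=1$. The curve $\Gamma$ lies in the closed convex hull of $T_+$. For $t\in T_-$, the inscribed angle theorem gives $\omega(t)\le\pi x$, so
$$\frac{2\pi}{\omega(t)}-1\ge\frac{1+y}{1-y}\ge e^{2y}.$$
Put
$$Y(t)=\frac{2|d|}{1-|w|^2},\qquad E_\pm=\int_{T_\pm}P\,Y^{-1/4}\,ds.$$
It now suffices to prove
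$$E_++e^{-y/2}E_-\le1.\tag{5}$$

Let $\xi_1,\xi_2$ be the ends of the tangent chord. Elementary geometry gives $2|d|=|t-\xi_1||t-\xi_2|$ and $1-|w|^2=|w-\xi_1||w-\xi_2|$. Apply a similarity that takes the chord to $[-1,1]$, with $T_+$ above it. Harmonic measure is preserved, and now
$$Y(t)=\frac{|1-t^2|}{1-w^2}.$$
In the coordinates $z=\tanh\frac{\tau+i\sigma}2$, $\tau\in\mathbb R$, the disk is $-\pi y<\sigma<\pi x$. The point $w$ lies on $\sigma=0$, so $T_+$ has harmonic measure $y$ at $w$.

*First estimate.* The arguments of $1+z$ and $1-z$ have opposite signs and differ by $\sigma$. So $|\arg(1-z^2)|\le|\sigma|$. The positive harmonic function $\operatorname{Re}(1-z^2)^{-1/4}$ dominates the Poisson integral of its boundary values. Hence
$$\cos\frac{\pi x}4\,E_++\cos\frac{\pi y}4\,E_-\le1.\tag{6}$$

*Second estimate.* Since $|1-z^2|=2/(\cosh\tau+\cos\sigma)$, we have $Y(t)^{-1/2}\le\cosh(\tau_t/2)/\cosh(\tau_w/2)$. The positive harmonic function $\cosh\frac\tau2\sin\frac{\sigma+\pi y}2$ equals $\cosh\frac\tau2$ on $T_+$. Therefore
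$$\int_{T_+}P\,Y^{-1/2}\,ds\le\sin\frac{\pi y}2=\cos\frac{\pi x}2\le1-x^2=y(1+x).$$
By the Cauchy–Schwarz inequality,
$$E_+\le y\sqrt{1+x}\le y(1+x/2).\tag{7}$$

If $E_++E_-\le1$, then (5) holds. Otherwise (7) gives $E_-\ge x(1+x)/2$. The bounds $\cos(\pi s/4)\ge1-\frac5{16}s^2$ and $e^{-y/2}\le1-\frac y2+\frac{y^2}8$ give
$$1-\cos\frac{\pi x}4\le\frac{5x^2}{16},\qquad\cos\frac{\pi y}4-e^{-y/2}\ge\frac{y(1+7x)}{16}.$$
Combining these with (6) and (7),
$$\begin{aligned}E_++e^{-y/2}E_--1&\le\frac{5x^2}{16}E_+-\frac{y(1+7x)}{16}E_-\\&\le\frac{xy}{32}\big[5x(2+x)-(1+7x)(1+x)\big]\\&=-\frac{xy}{32}(x^2+y^2)<0 .\end{aligned}$$
This proves (5), and hence (b).

### 4.3. Part (c)

Suppose $G_2\le2$. Let $f\in C_c^\infty(0,\infty)$ be real, and let $u$ be its Poisson integral in the upper half-plane. Then $u$ is smooth up to $\mathbb R$, and $u(z)=O(1/|z|)$.

Apply the assumed inequality in the disks $|z-ir|<r$ and let $r\to\infty$. Dominated convergence gives
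$$\int_\Gamma u^2\,ds\le2\int_{\mathbb R}f^2\,dx\tag{8}$$
for closed convex curves in the open half-plane. By translation and continuity, (8) also holds in the closed half-plane.

Choose $\ell$ with $\operatorname{supp}f\subset(0,\ell)$. Let $\Gamma$ bound the convex set
$$\{x+iy:\ 0\le x\le\ell,\ \ \varepsilon(x-1)_+\le y\le\varepsilon x\}.$$
Taylor expansion on its upper and lower sides gives
$$\int_\Gamma u^2\,ds\ge2\int f^2\,dx+2\varepsilon Q-O(\varepsilon^2),\qquad Q=\int\big(x+(x-1)_+\big)f(x)\,u_y(x,0)\,dx .$$
So any $f$ with $Q>0$ contradicts (8).

Take $f(x)=x^{-1/2}g(\log x)$ with real $g\in C_c^\infty(\mathbb R)$. For $s=-\frac12+i\xi$, the Poisson integral of $x^s\mathbf 1_{x>0}$ is $r^s\sin(s(\pi-\theta))/\sin(s\pi)$. Its $y$-derivative at $x>0$ is
$$-s\cot(\pi s)\,x^{s-1}=-(\xi+\tfrac i2)\tanh(\pi\xi)\,x^{s-1}.$$
Moreover, $(\xi+\frac i2)\tanh\pi\xi=\frac\pi2i\xi+O(\xi^2)$ uniformly on $\mathbb R$. Fourier inversion and Plancherel's theorem give
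$$e^{3t/2}u_y(e^t,0)=-\tfrac\pi2g'(t)+\rho(t),\qquad\|\rho\|_2=O(\|g''\|_2).$$
With $\psi(t)=1+(1-e^{-t})_+$, it follows that
$$Q=\int\psi g\,\big(-\tfrac\pi2g'+\rho\big)\,dt=\frac\pi4\int_0^\infty e^{-t}g^2\,dt+O(\|g\|_2\|g''\|_2).$$
Choose $g(t)=g_0(t/m)$, where $g_0\in C_c^\infty(\mathbb R)$ and $g_0(0)=1$. The error term is $O(1/m)$, so $Q\to\pi/4$ as $m\to\infty$. Thus $Q>0$ for large $m$, and $G_2>2$. ∎

## References

[AK] Ahmed and Khalfallah, J. Math. Anal. Appl. 563 (2026), Theorem 1.1, as quoted in [LLX].

[CH] S. Chen, H. Hamada, *On (Fejér-)Riesz type inequalities, Hardy–Littlewood type theorems and smooth moduli*, Math. Z. 305 (2023), 64.

[D] S. Das, *Gabriel's problem for harmonic Hardy spaces*, J. Math. Anal. Appl. 552 (2025), 129816; arXiv:2408.06623.

[E] M. Essén, *A superharmonic proof of the M. Riesz conjugate function theorem*, Ark. Mat. 22 (1984), 241–249.

[G] R. M. Gabriel, *Some results concerning the integrals of moduli of regular functions along certain curves*, Proc. London Math. Soc. (2) 28 (1928).

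[Gr] A. Granados, *On a problem raised by Gabriel and Beurling*, Michigan Math. J. 46 (1999).

[KPS] I. R. Kayumov, S. Ponnusamy, A. Sairam Kaliraj, *Riesz–Fejér inequalities for harmonic functions*, Potential Anal. 52 (2020), 105–113; arXiv:1809.01313.

[LLX] Q. Li, S. Luo, Z. Xu, *Riesz–Fejér type inequalities for α-harmonic functions in the unit ball*, arXiv:2606.14457.

[MB] P. Melentijević, V. Božin, *Sharp Riesz–Fejér inequality for harmonic Hardy spaces*, Potential Anal. 54 (2021), 575–580; arXiv:1911.06429.

[P] N. du Plessis, *Spherical Fejér–Riesz theorems*, J. London Math. Soc. 31 (1956), 386–391.

[V] I. E. Verbitsky, *Estimate of the norm of a function in a Hardy space in terms of the norms of its real and imaginary parts*, Amer. Math. Soc. Transl. (2) 124 (1984), 11–15.
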